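# Rational Poisson ideals with differentially algebraic Casimirs are primitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an affine Poisson algebra over any field of characteristic zero, for instance a number field. We prove that a Poisson rational ideal $P$ is Poisson primitive whenever all but at most one of the local Casimirs of $R/P$ can be chosen differentially algebraic. When the Poisson primitive quotients satisfy this hypothesis, the Poisson primitive spectrum is a topological quotient of the maximal spectrum, which answers a question of Goodearl for these algebras. The results apply to the algebras built from Manin kernels and from the modular function, for which the Poisson Dixmier–Moeglin equivalence fails.

The main tool holds for every algebraic foliation without rational first integrals. Given any flat bundle, there is a closed point such that the bundle retains its connected differential Galois group on the Zariski closure of the leaf through that point.

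## Introduction

The Poisson primitive ideals of an affine Poisson algebra $R$ over a field $k$ are the largest Poisson ideals contained in maximal ideals. Two tests for recognizing them have been studied. A prime Poisson ideal $P$ may be *locally closed* in the Poisson prime spectrum, or it may be *rational*, meaning that the Poisson center of $\operatorname{Fract}R/P$ is algebraic over $k$. Locally closed ideals are primitive, and primitive ideals are rational. Goodearl [12] proved that the three conditions agree in the presence of a torus action with finitely many stable prime Poisson ideals. He deduced that the Poisson primitive spectrum is then a topological quotient of $\max R$, and asked whether this holds for every affine algebra with a set of derivations [12, Question 1.4].

Bell, Launois, León Sánchez and Moosa [4] showed that the first test fails in general. They also showed that the second is always valid over $\mathbb C$, by a counting argument that needs an uncountable field. Over $\overline{\mathbb Q}$ the validity of the second test is an arithmetic problem: does a foliation without rational first integrals have a Zariski dense leaf through an algebraic point? This is the differential analog of the Zariski dense orbit conjecture [21], and Goodearl's question calls for a Zariski dense set of such points. The difficulty is that there may be infinitely many maximal invariant subvarieties, which might cover all algebraic points. The general results known to us over countable fields, such as those of [5] and [12], work by proving local closedness, so that the difficulty does not arise.

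We treat a large class in which it does arise. Suppose that $R/P$ has dimension $n$ and that its bracket has generic rank $r$. Near a general point, the symplectic leaves are the level sets of $n-r$ independent functions, the local Casimirs. A function is *differentially algebraic* if its partial derivatives generate a field of finite transcendence degree. Elementary, Liouvillian, elliptic, hypergeometric and modular functions have this property, as do their composites and inverses. Our main theorem says that if $P$ is rational and there are $p$ independent differentially algebraic Casimirs, then a Zariski dense set of closed points have leaves whose closures have dimension at least $r+p$. If $p\ge n-r-1$, these leaves can be taken Zariski dense, so $P$ is primitive. The statement on quotient topologies follows (Theorems 5.2 and 6.1). We do not settle the case $p\le n-r-2$.

The proof converts the Casimirs into a flat bundle that detects small invariant subvarieties. We then prove, for an arbitrary foliation without rational first integrals and an arbitrary flat bundle, that suitable leaf closures have the full connected differential Galois group (Theorem 5.1). Hodge theory prevents the group of a leaf closure from lying in a proper normal subgroup. Hilbert irreducibility forces its monodromy group to be normal. A transcendence argument recovers the part of the Galois group that comes from irregular singularities.

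The closest antecedents of Theorem 5.1 concern the members of a single algebraic family. They are the specialization theorems of André [1] and Maulik–Poonen [20] (see also [3]), and those of Hrushovski [16] and Feng–Wibmer [9] for linear differential equations. Leaf closures need not belong to a bounded family, and our bundles need not come from geometry.

As in [12], only the Hamiltonian derivations matter, so we work with sets of derivations and return to Poisson algebras in the last section.

*All fields have characteristic zero, and $k$ denotes the base field.*

## 1. Differentially algebraic first integrals

**Definitions.** Let $\Delta$ be a set of $k$-linear derivations of a commutative $k$-algebra $R$. Write $Z_\Delta(R)$ for their common kernel. The largest $\Delta$-stable ideal inside an ideal $J$ is its *core*
$$(J:\Delta)=\{a\in R\mid \delta_1\cdots\delta_i(a)\in J\text{ for all }i\ge0,\ \delta_1,\dots,\delta_i\in\Delta\}.\tag{1.1}$$
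Cores of maximal ideals are called *$\Delta$-primitive*. A prime $\Delta$-ideal $P$ is *$\Delta$-rational* if $Z_\Delta(\operatorname{Fract}R/P)$ is algebraic over $k$. Cores of primes are prime, and for affine $R$, primitive ideals are rational [12, Lemma 1.1, Proposition 1.2]. For affine $R$ we may replace $\Delta$ by a finite subset generating the same $R$-module.

Now let $R$ be an affine domain of dimension $n$, with fraction field $F$. The *rank* $r$ of $\Delta$ is the dimension of the $F$-span of the Lie algebra generated by $\Delta$. Let $\partial_1,\dots,\partial_n$ be the partial derivatives for a transcendence basis of $F$. A *differential extension* of $F$ is a field $L\supseteq F$ with commuting extensions of the $\partial_i$. All of $\operatorname{Der}_kF$ then acts on $L$.

A *first integral* is an element of such an $L$ killed by $\Delta$. It is *differentially algebraic* if its partial derivatives of all orders generate a field of finite transcendence degree over $F$. Elements $f_1,\dots,f_p\in L$ are *independent* if $(\partial_jf_i)$ has rank $p$. If $p$ is the largest number of independent differentially algebraic first integrals in any differential extension, we define the *defect*
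$$\operatorname{def}R=n-r-p\ \ge 0 .$$

The field generated by the derivatives of a differentially algebraic element is finitely generated over $F$. Indeed, if it is algebraic over the field generated by the derivatives of order at most $N$, then those of order at most $N+1$ generate a field stable under the $\partial_i$. Consequently, for $k\subseteq\mathbb C$, a holomorphic germ that is differentially algebraic over the complex function field is also differentially algebraic over $F$.

**Lemma 1.1.** *Let $k$ be algebraically closed, and let $\Delta$ act on a field $F$ with $Z_\Delta(F)=k$.*

(a) *$Z_\Delta(F')=k$ for every algebraic extension $F'$ of $F$.*

(b) *If $\Delta$ acts on an $F$-vector space by the Leibniz rule, then $k$-independent vectors killed by $\Delta$ are $F$-independent.*

(c) *If $\Delta$ extends to a finitely generated $F$-algebra $B\neq0$ having no $\Delta$-ideals except $0$ and $B$, then $B$ is a domain and $Z_\Delta(\operatorname{Fract}B)=k$.*

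(d) *$Z_\Delta(\operatorname{Fract}(F\otimes_kk'))=k'$ for every field $k'\supseteq k$.*

*Proof.* These facts are standard. For (a), differentiate a minimal polynomial. For (b), differentiate a shortest linear relation having a coefficient $1$.

(c) The zero ideal is the core of a maximal ideal, so it is prime. The denominators of a constant $c$ form a nonzero $\Delta$-ideal, so $c\in B$. If $c\notin k$, then $c-\lambda$ is a unit for every $\lambda\in k$. By Chevalley's theorem $c$ is algebraic over $F$, contrary to (a).

(d) A shortest-element argument shows that $F\otimes_kk'$ has no nonzero proper $\Delta$-ideals. Hence all constants lie in $F\otimes_kk'$, and so in $k'$. ∎

The next proposition is an algebraic version of Cartan's construction of the canonical form on a bundle of transverse frames. Compare the use of flat principal connections in [7].

**Proposition 1.2.** *Let $k$ be algebraically closed, and let $F$, $n$, $p$ be as in the definition of the defect, with $Z_\Delta(F)=k$. There exist a finitely generated extension $F''$ of $F$ to which $\Delta$ extends with $Z_\Delta(F'')=k$, a Lie algebra $\mathfrak g$ over $k$, and a form $\omega\in\Omega_{F''/k}\otimes_k\mathfrak g$ with $F''$-independent components, such that*
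$$d\omega+\tfrac12[\omega,\omega]=0,\qquad \omega(\Delta)=0,\qquad \dim\mathfrak g\ge\operatorname{trdeg}_kF''-(n-p).$$

*Proof.* Let $L$ be generated by the derivatives of $p$ independent differentially algebraic first integrals $f_1,\dots,f_p$. Replacing $F$ by its algebraic closure in $L$ changes neither $p$ nor the constants, and makes $L\otimes_FL$ a domain. By the maximality of $p$, the matrices $(\partial_jf_i\otimes1)$ and $(1\otimes\partial_jf_i)$ have the same row space over its fraction field. Their common reduced echelon form therefore has entries in $F$.

List the transcendence basis as $t_1,\dots,t_{n-p},y_1,\dots,y_p$, with $(\partial f_i/\partial y_j)$ invertible. Let $\varepsilon_1,\dots,\varepsilon_{n-p},D_1,\dots,D_p$ be the basis of $\sum L\partial_j$ dual to the functions $t_i,f_j$. These derivations commute, since their brackets kill all $t_i$ and $f_j$. By the first paragraph the $\varepsilon_i$ belong to $\operatorname{Der}_kF$. Each $\delta\in\Delta$ equals $\sum\delta(t_i)\varepsilon_i$.

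Let $F'\subseteq L$ be generated by the elements $D^Ia$, for $a\in F$ and multi-indices $I$. It is finitely generated and stable under the $\varepsilon_i$. The Taylor map
$$\tau:F\to F'[[u_1,\dots,u_p]],\qquad \tau(a)=\sum_I D^I(a)\,u^I/I!,$$
is a $k(t)$-algebra homomorphism commuting with the $\varepsilon_i$. The matrix $J=\partial\tau(y)/\partial u$ is invertible. Apply $d:F'\to\Omega_{F'/k(t)}$ coefficientwise, and let $\varepsilon_i$ act on forms by the Lie derivative. With $A_i=\partial(\varepsilon_iy)/\partial y$, the chain rule gives
$$\varepsilon_iJ=\tau(A_i)J,\qquad \varepsilon_i\,d\tau(y)=\tau(A_i)\,d\tau(y).$$
So the $\varepsilon_i$ kill all coefficients of $\theta=J^{-1}d\tau(y)$. These coefficients span $\Omega_{F'/k(t)}$, because $d\tau(a)=\tau(\partial a/\partial y)J\theta$ for $a\in F$.

Identify $\Omega_{F'/k(t)}$ with the annihilator of the $\varepsilon_i$ in $\Omega_{F'/k}$, and choose a basis $(\omega_a)$ among these coefficients. By Cartan's formula, $d\omega_a$ has zero contraction with each $\varepsilon_i$. Hence
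$$d\omega_a=\sum_{b<c}\gamma_{abc}\,\omega_b\wedge\omega_c,$$
and the $\gamma_{abc}$ are killed by the $\varepsilon_i$, and so by $\Delta$.

Choose a finitely generated $\Delta$-stable $F$-algebra $B$ with fraction field $F'$, containing the $\gamma_{abc}$, such that $\Omega_{B/k}$ is free on the $\omega_a$ and $dt_i$. Let $F''$ be the fraction field of $B$ modulo a maximal $\Delta$-ideal. By Lemma 1.1(c) its constants are $k$, so the $\gamma_{abc}$ map into $k$.

Let $\mathfrak a\subseteq\Omega_{F''/k}$ be the $k$-span of the images of the $\omega_a$. Then $\mathfrak a$ annihilates $\Delta$ and $d\mathfrak a\subseteq\mathfrak a\wedge\mathfrak a$, so the Lie derivatives along $\Delta$ kill $\mathfrak a$. By Lemma 1.1(b), a $k$-basis of $\mathfrak a$ is $F''$-independent. Together with the $n-p$ forms $dt_i$ it spans $\Omega_{F''/k}$. Finally, $d$ defines a Lie bracket on $\mathfrak g=\mathfrak a^*$, and we take for $\omega$ the canonical element of $\mathfrak a\otimes\mathfrak g$. ∎

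## 2. Normal subgroups

**Definitions.** A *rational pair* $(X,\Delta)$ over an algebraically closed field $k$ is a smooth irreducible affine variety with a finite set of vector fields such that $Z_\Delta(k(X))=k$. By Lemma 1.1, this property passes to irreducible affine varieties étale over $X$ and to larger base fields.

For $x\in X(k)$, let $Y_x$ be the smooth locus of the zero set of $(\mathfrak m_x:\Delta)$. It is irreducible and tangent to $\Delta$. It contains $x$, because singular loci are invariant under derivations [24]. By (1.1), it is defined over any field of definition of $X$, $\Delta$ and $x$.

A *flat bundle* $V$ is an algebraic vector bundle with an integrable connection. We write $\operatorname{Gal}(V)\subseteq GL(V_x)$ for the **identity component** of its differential Galois group [17]. Over $\mathbb C$, we write $\operatorname{Mon}(V)\subseteq\operatorname{Gal}(V)$ for the identity component of the Zariski closure of the monodromy group. Both are unchanged by étale pullback, and $\operatorname{Gal}(V)$ commutes with extension of algebraically closed base fields.

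Call $V$ *connected* if both groups are connected before passing to identity components. This holds after a finite étale cover. In that case the algebraic flat subbundles of a tensor construction on $V$ correspond to the $\operatorname{Gal}(V)$-stable subspaces of a fiber. Algebraic horizontal maps correspond likewise to equivariant maps. For a given $V$ we put
$$G=\operatorname{Gal}(V),\quad M=\operatorname{Mon}(V),\quad G_x=\operatorname{Gal}(V|_{Y_x}),\quad M_x=\operatorname{Mon}(V|_{Y_x}).$$

For the rest of this section the base field is $\mathbb C$. A subset of $X$ is *sparse* if it is covered by the zero sets of the nonzero elements of some $\mathcal U\subseteq\mathcal O(X)$, where $\mathcal U$ is a finite dimensional vector space over a finitely generated subfield of $\mathbb C$.

Proper closed subsets are sparse, and so are finite unions of sparse sets. The image of a sparse set under an étale map of irreducible affine varieties is sparse. To see this, pass to an open set over which the map is finite and free, and take norms. The norm is a polynomial function on $\mathcal U$ with finitely many coefficients.

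**Lemma 2.1.** *Let $(X,\Delta)$ be a rational pair.*

(a) *The map $H^1(X,\mathbb Q)\to H^1(Y_x,\mathbb Q)$ is injective for $x$ outside a sparse set.*

(b) *If $\alpha\ne0$ is a closed regular $1$-form, the set of $x$ with $\alpha|_{Y_x}=0$ is sparse.*

*Proof.* (a) Let $a:X\to A$ be the universal map to a semiabelian variety. It induces an isomorphism on rational $H_1$, and its image lies in no coset of a proper closed subgroup.

Choose a finitely generated field $K_1$ over which $A$ is defined, its maximal torus splits, and all endomorphisms of its abelian quotient are defined. A connected closed subgroup of $A$ is determined by its maximal torus and its image in the abelian quotient. Hence all such subgroups are defined over $K_1$.

If the map in (a) is not injective, the Albanese variety of $Y_x$ maps onto a proper subgroup $B\subset A$. The map $X\to A/B$ is constant on $Y_x$ but not on $X$. Since the pair is rational, there are $\delta\in\Delta$ and a $K_1$-rational invariant form $\beta$ on $A/B$ for which the function $(a^*\beta)(\delta)$ is nonzero. This function vanishes at $x$. All such functions lie in one finite dimensional $K_1$-space.

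(b) If $\alpha$ is not exact, use (a) and the algebraic de Rham theorem. If $\alpha=df$, the points in question are common zeros of the functions $\delta(f)$, which are not all zero. ∎

We use three results on an arbitrary flat bundle $W$ on $X$. Here *moderate growth* means polynomial growth in affine coordinates.

1. *Good formal structure* [18], [22]. There is a smooth projective compactification $\overline X$, with normal crossings boundary, having the following property. At each boundary point, after adjoining roots of the local equations $z_j$ of the boundary, $W$ is formally a sum of regular connections twisted by exponentials $e^{Q_i}$. Each $Q_i$ and each $Q_i-Q_{i'}$ is either holomorphic or a unit divided by a nonconstant monomial in the $z_j$.

2. *Sectorial decomposition* [23, Chapter 12]. On small sectors at such a point there is a flat basis $(w_i)$ such that the matrix with columns $e^{-Q_i}w_i$ and its inverse have moderate growth.

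3. *Harmonic metrics* [22, Chapter 16]. If $W$ is irreducible, it has a good wild pluriharmonic metric adapted to its Deligne–Malgrange filtration. The characteristic polynomial of the Higgs field $\theta$ is meromorphic on $\overline X$. Up to logarithmic terms, its eigenvalues are nonzero constant multiples of the $dQ_i$. Where $W$ is trivial as a meromorphic connection, flat sections have norm $O(\prod|z_j|^{-\epsilon})$ for every $\epsilon>0$.

**Lemma 2.2.** *Let $W$ be a nontrivial irreducible flat bundle on $X$ with trivial monodromy. There are an irreducible affine $U$ étale over $X$ and a closed regular $1$-form $\alpha\neq0$ on $U$ with the following property: $\alpha$ vanishes on the preimage of every smooth subvariety on which $W$ has regular singularities.*

*Proof.* The bundle $W$ is irregular, so by (3) its Higgs field has a nonzero eigenvalue $\alpha$, regular on some $U$ étale over $X$. Shrink $U$ so that the projection $\pi$ onto the generalized eigenspace has constant rank. Then $\alpha$ is a constant multiple of $\operatorname{tr}(\theta\pi)$. It is closed, because the unitary connection kills $\theta$, while the covariant derivative of $\pi$ is off-diagonal.

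Let $Z$ be a smooth curve in $X$ on which $W$ is regular. By (1), no $Q_i$ has a pole at a boundary point in the closure of $Z$. Near these points $W$ is regular with trivial monodromy, hence trivial.

For a flat section $s$ on $Z$, harmonicity says that the Laplacian of $|s|^2$ is $4|(\theta+\theta^*)s|^2$. By the Cauchy–Schwarz inequality, $\log|s|$ is then subharmonic. The bound in (3) extends it subharmonically to the completion of $Z$, so it is constant. Thus $\theta|_Z$ kills all flat sections, and $\theta|_Z=0$. Applying this to the curves in a subvariety proves the lemma. ∎

**Proposition 2.3.** *Let $V$ be a connected flat bundle on a rational pair $(X,\Delta)$. For $x$ outside a sparse set:*

(a) *$M_x$ lies in no proper closed normal subgroup of $M$.*

(b) *If $M\subseteq G_x$, then $G_x$ lies in no proper closed normal subgroup of $G$.*

*Proof.* A nontrivial connected linear algebraic group maps onto $\mathbb G_a$, $\mathbb G_m$ or an adjoint simple group, and it has only finitely many quotients of the last kind. We must show that $M_x$, respectively $G_x$, has nontrivial image in each such quotient.

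Shrink $X$ so that the line bundles attached to the characters $\chi$ of $G$ are trivial. Their connections are then given by closed forms $\eta_\chi$, which we choose additive in $\chi$. Assume that $x$ satisfies Lemma 2.1(a).

(a) The image of $H_1(Y_x,\mathbb Z)$ has finite index in $H_1(X,\mathbb Z)$. This handles the commutative quotients.

A simple quotient gives an irreducible local system with infinite monodromy. By [2, Theorem 1.3], there is a nonconstant morphism from $X$ to a quasiprojective variety that contracts every smooth connected subvariety on which this local system has finite monodromy. If it contracts $Y_x$, its differential at $x$ kills $\Delta$. Since the pair is rational, this confines $x$ to a proper closed set.

(b) Suppose that $G_x$ has trivial image in a quotient $S$ of $G$.

If $S$ is simple, its adjoint representation gives a nontrivial irreducible flat bundle. This has trivial monodromy because $M\subseteq G_x$. On $Y_x$ it has finite Galois group, hence is regular. Lemma 2.2 and Lemma 2.1(b), applied on $U$, confine $x$ to a sparse set.

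If $S=\mathbb G_a$, we obtain a closed form that is exact on $Y_x$ and not on $X$. This has been excluded.

If $S=\mathbb G_m$, with character $\chi\neq1$, then $N\eta_\chi|_{Y_x}=du/u$ for some $N\ge1$ and some unit $u$. The injection $H^1(X)\to H^1(Y_x)$ is a morphism of mixed Hodge structures, so it is strict for the Hodge filtration. Hence the class of $\eta_\chi$ is represented by a logarithmic form with periods in $2\pi i\mathbb Q$. After replacing $N$ by a multiple,
$$\eta_\chi=\frac1N\frac{dv}v+df,\qquad v\in\mathcal O(X)^\times,\quad f\in\mathcal O(X).\tag{2.1}$$
Here $df\ne0$, since $\chi$ has infinite order. On $Y_x$ the function $e^{Nf}$ is a constant multiple of $u/v$, so $f$ is constant there. Thus $\delta(f)$ vanishes at $x$ for all $\delta\in\Delta$.

The characters admitting an expression (2.1) form a finitely generated group, on which $df$ is well defined and additive. So all the functions $\delta(f)$ lie in one finite dimensional $\mathbb Q$-space, and again $x$ is confined to a sparse set. ∎

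## 3. Monodromy

In this section $K\subset\mathbb C$ is a finitely generated field, $k$ is its algebraic closure in $\mathbb C$, and $\ell$ is a prime.

**Definitions.** Let $Z$ be a smooth geometrically irreducible variety over $K$, and $z\in Z(k)$. The pro-$\ell$ completion $\Pi(Z,z)$ of $\pi_1(Z(\mathbb C),z)$ carries a functorial action of the Galois group of $k/K(z)$. Call $z$ *full* if every inner automorphism of $\Pi(Z,z)$ comes from this action.

Points of this kind were studied by Matsumoto [19] and Hoshi [15]. They are produced by the Frattini argument of [25, §10.6].

**Lemma 3.1.** *Let $C$ be a smooth geometrically irreducible curve over $K$, with a finite map $t:C\to\mathbb A^1$, and let $\vartheta\in k$. There are infinitely many full points $x\in C(k)$ with $t(x)\in\vartheta+K$.*

*Proof.* Put $K'=K(\vartheta)$, and let $\Pi$ be the pro-$\ell$ group of $C$ at some base point. Let $\mathcal G$ be the image of the étale fundamental group of $C_{K'}$ in $\operatorname{Aut}\Pi$. It contains the inner automorphisms. It has an open pro-$\ell$ subgroup, because $\Pi$ is finitely generated.

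The image of $\mathcal G$ in $\operatorname{Out}\Pi$ is a quotient of $\pi_1(\operatorname{Spec}A)$, where $A$ is a finitely generated regular $\mathbb Z[1/\ell]$-algebra with fraction field $K'$ over which $C$ and its punctures have good reduction [13, XIII]. The group $\pi_1(\operatorname{Spec}A)$ has finitely many open subgroups of each index [14]. By Burnside's basis theorem, $\mathcal G$ is topologically finitely generated. Its Frattini subgroup $\Phi$ is therefore open.

Let $C'\to C_{K'}$ be the connected cover with group $\mathcal G/\Phi$. Every Hilbert subset of $K'$ contains a Hilbert subset of $K$ [11, §12.2]. So for infinitely many $a\in K$, the fiber of $C'$ over $t=\vartheta+a$ is the spectrum of a field. For $x$ over such a value, the Galois group of $k/K'(x)$ maps onto $\mathcal G/\Phi$, hence onto $\mathcal G$. ∎

The entries of a monodromy group $\Gamma\subset GL_N(\mathbb C)$ generate a finitely generated ring $A$, which embeds in $\mathbb Z_\ell$ for some $\ell$ [8]. After a finite étale cover, $\Gamma$ is congruent to $1$ modulo $\ell$. We then say that the monodromy is *pro-$\ell$*.

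**Lemma 3.2.** *Let $(X,\Delta)$ be a rational pair defined over $K$, and $V$ a connected flat bundle with pro-$\ell$ monodromy. If $x\in X(k)$ is full, then $M_x$ is normal in $M$.*

*Proof.* The pointed variety $(Y_x,x)$ is defined over $K(x)$. The image of $\Pi(Y_x,x)$ in $\Pi(X,x)$ is therefore Galois stable, and so it is normal.

The monodromy representation extends continuously to $\Pi(X,x)$. If $\Gamma_x\subseteq\Gamma$ is the monodromy group of $Y_x$, it follows that $\Gamma$ normalizes the $\ell$-adic closure of $\Gamma_x$. Hence every polynomial over $A$ that vanishes on $\Gamma_x$ vanishes on its $\Gamma$-conjugates. These polynomials define the complex Zariski closure of $\Gamma_x$. That closure is therefore normalized by $\Gamma$, and so by $M$. ∎

## 4. Irregular singularities

For an irregular connection, a flat analytic subbundle need not be algebraic. We show that only finitely many such subbundles matter, and that few of their fibers are defined over small fields. Varieties in this section are smooth, affine and irreducible.

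**Lemma 4.1.** *Let $V$ be a connected flat bundle on a complex variety $X$, trivial as a vector bundle, and let $W$ be a tensor construction on $V$. There is a finite set $\mathcal S$ of flat analytic subbundles of $W$ with the following property. Let $Y\ni x$ be any smooth irreducible locally closed subvariety such that $H=\operatorname{Gal}(V|_Y)$ contains $M$. Then every weight space of $H$ in $W_x$ is the fiber of a member of $\mathcal S$.*

*Proof.* By (1), (2) and compactness, $X$ is covered by finitely many simply connected open sets $U_j$ with flat bases $(w_{ji})_i$ and holomorphic functions $Q_{ji}$, such that the matrices $(e^{-Q_{ji}}w_{ji})_i$ and their inverses have moderate growth.

For a character $\chi$ of $\pi_1(X)$, let $W_\chi$ be the flat analytic subbundle on which monodromy acts by $\chi$. Only finitely many $W_\chi$ are nonzero. Since the monodromy of $W_\chi$ is scalar, the vanishing of the $w_{ji}$-coordinate defines a flat subbundle $W_{\chi ji}\subseteq W_\chi$ on all of $X$. Let $\mathcal S$ consist of the $W_\chi$ and all intersections of the $W_{\chi ji}$.

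Let $S\neq0$ be a weight space of $H$. Since $M\subseteq H$, it lies in some $(W_\chi)_x$. Replace $Y$ by a finite étale cover on which the Galois group is connected. A nonzero $s_0\in S$ spans an algebraic flat line bundle $L$ on $Y$. Shrink $Y$ around $x$ so that it is affine and $L$ has a generator $e$.

Each $s\in(W_\chi)_x$ determines a horizontal analytic map $\phi_s:L\to W|_Y$ with $s_0\mapsto s$. We have $s\in S$ exactly when $\phi_s$ is algebraic, that is, when $\phi_s(e)$ has moderate growth.

Transport $s$ along a fixed path to $U_j$, obtaining $\sum_ic_{ji}(s)w_{ji}$. On the preimage of $U_j$,
$$\phi_s(e)=g_j\sum_ic_{ji}(s)w_{ji},$$
with a holomorphic function $g_j$ independent of $s$. Thus $s\in S$ if and only if $c_{ji}(s)=0$ for each pair $(j,i)$ such that $g_je^{Q_{ji}}$ fails to have moderate growth. This describes the fiber of a member of $\mathcal S$. ∎

The next lemma is related to Teyssier's Lefschetz theorem for differential Galois groups [26].

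**Lemma 4.2.** *Let $\mathcal S$ be a finite set of flat analytic subbundles of a flat bundle $W$ on $X$. There is a smooth projective compactification $\overline X$ such that the nonalgebraic members of $\mathcal S$ remain nonalgebraic on every smooth curve whose closure is transverse to the boundary and meets all its components.*

*Proof.* Replacing $W$ by its exterior algebra, we may assume that the members $\mathcal L$ of $\mathcal S$ have rank one. Take $\overline X$ as in (1). If $\mathcal L$ is meromorphic near one point of each boundary component, it is meromorphic on $\overline X$ by Levi's extension theorem, hence algebraic. It suffices, then, to consider a smooth point $b$ of the boundary $z=0$, and to show that $\mathcal L$ is meromorphic near $b$ if it is meromorphic on a transverse arc through $b$.

Adjoin a root of $z$. Choose a multivalued flat section $s$ spanning $\mathcal L$, and $a\in\mathbb C$ such that $z^{-a}s$ is single valued. On the arc, $\mathcal L$ is a rank one subconnection. So for some $Q$ among the $Q_i$, the section $s'=e^{-Q}z^{-a}s$ has moderate growth on the arc.

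In an open sector around any direction at $b$, write $s=\sum c_iw_i$ as in (2). If $c_i\ne0$, then $e^{Q_i-Q}$ has moderate growth on the part of the arc in this sector. By (1), either $Q_i-Q$ is holomorphic, or its leading term has strictly negative real part in the given direction. In both cases $e^{Q_i-Q}$ is bounded on a smaller sector in $X$. Hence $s'$ has moderate growth near $b$, and is meromorphic. ∎

For $k=\overline{\mathbb Q}$, the following is a form of the Schneider–Lang theorem on a curve (compare [6]). A Baire category argument extends it to larger fields.

**Proposition 4.3.** *Let $k$ be an algebraic closure of $\mathbb Q(s)=\mathbb Q(s_1,\dots,s_e)$, where $e\ge0$. There is an embedding $k\subset\mathbb C$ with the following property. Let $C$ be a curve and $W$ a flat bundle on $C$, both defined over a finite extension $K$ of $\mathbb Q(s)$. Let $\mathcal L$ be a flat analytic subbundle of $W$ on $C(\mathbb C)$. If infinitely many pairs $(x,\mathcal L_x)$ are defined over extensions of $K$ of bounded degree, then $\mathcal L$ is algebraic.*

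*Proof.* **An algebraic construction.** Consider the following data over $k$:

- a curve $C$, with a nowhere vanishing vector field $\partial$ and a finite map $t:C\to\mathbb A^1$;
- a system $\partial z_i=q_i(z_1,\dots,z_N)$, with $q_i\in\mathcal O(C)[z_1,\dots,z_N]$;
- distinct points $x_1,\dots,x_m$, with initial values such that $z_1$ is transcendental over $k(t)$ in each of the resulting formal solutions;
- finite extensions $K_j$ of $\mathbb Q(s)$ over which the first two items, $x_j$ and its initial values are defined.

There are countably many such data. Implied constants below may depend on the data.

Choose orders $O_j=\mathbb Z[s][\zeta_j]$ in $K_j$, with $\zeta_j$ integral over $\mathbb Z[s]$. Measure an element of $O_j$ by the degrees and the logarithmic heights of its coordinates in the power basis. Let $a,b,i\le T$. By induction on $i$, the derivative $\partial^i(t^az_1^b)$ is an integer polynomial of degree $O(T)$ and height at most $T\log T+O(T)$ in a fixed finite set of functions and constants. After multiplication by $\beta^{cT}$, for a fixed $0\ne\beta\in\mathbb Z[s]$ and a fixed integer $c$, its value at $x_j$ lies in $O_j$ and satisfies the same bounds.

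We seek $P\in\mathbb Z[s][t,z_1]$, of degree at most $D$ in each of $t,z_1$ and at most $T$ in each $s_i$, that vanishes to order $T$ at every $x_j$. This imposes $O(T^{e+1})$ linear equations on $(D+1)^2(T+1)^e$ integers. For large $T$, Siegel's lemma gives $P\ne0$ with $D=O(\sqrt T)$ and height at most $T\log T+O(T)$.

Let $T'\ge T$ be the least order of vanishing of $P(t,z_1)$ at the points $x_j$. Choose $j$ attaining it, and put
$$\gamma=\beta^{cT'}\,\partial^{T'}P(t,z_1)(x_j)\in O_j .$$
This is nonzero, of degree $O(T')$ and height at most $2T'\log T'+O(T')$. Its norm $N_T\in\mathbb Z[s]$ is nonzero and has degree $O(T')$.

Apply Cauchy's inequality to a coefficient of top degree. It shows that the supremum of $|N_T|$ on any fixed ball in $\mathbb C^e$ is at least $e^{-O(T')}$. Hence the set
$$\{\sigma\in\mathbb C^e\mid \log|N_T(\sigma)|\le-T'\log T'\text{ for all large }T\}\tag{4.1}$$
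is meager, and it is empty if $e=0$. Choose $\sigma$ with algebraically independent coordinates outside the sets (4.1) for all data. Extend $s\mapsto\sigma$ to an embedding of $k$.

**The analytic estimate.** Suppose that $\mathcal L$ violates the conclusion. Taking an exterior power, assume that it has rank one. Shrink $C$ so that $W$ and the tangent bundle are trivial, and choose $\partial$ and $t$.

A multivalued flat section spans $\mathcal L$. Multiply it by $\exp\int\eta$, for a regular form $\eta$ with suitable periods, to get a single valued holomorphic section $(u_0,\dots,u_N)$. By Gronwall's inequality there is $\rho\ge1$ with $\log|u_i|\le O(1+|t|^\rho)$.

After renumbering, $u_0\ne0$ at infinitely many of the given points. The ratios $z_i=u_i/u_0$ satisfy a Riccati system over $K$. One of them, say $z_1$, is transcendental over $\mathbb C(t)$, because a meromorphic function on $C(\mathbb C)$ that is algebraic over $\mathbb C(t)$ is rational. Let $d$ bound the degrees over $\mathbb Q(s)$ of the given fields of definition. Take $m\ge(4d+4)\rho\deg t$ of the points. This gives data as above.

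The holomorphic function $\Psi=u_0^DP(t,z_1)$ vanishes to order at least $T'$ at all $m$ points. Put $\varrho=(T')^{1/(2\rho)}$. On $|t|=\varrho$ we have $\log|\Psi|\le T'\log T'+O(T')$.

Choose harmonic functions $g_i$ on $C(\mathbb C)\setminus\{x_i\}$ that behave like the logarithm of the modulus of a local parameter at $x_i$, and like $(\deg t)^{-1}\log|t|$ at infinity. They exist because the prescribed singularities have total mass zero. The function $\log|\Psi|-T'\sum g_i$ is subharmonic. The maximum principle on $|t|\le\varrho$, evaluated at $x_j$, gives
$$\log|\gamma|\le\Bigl(2-\frac m{2\rho\deg t}\Bigr)T'\log T'+O(T').$$
Each of the other conjugates of $\gamma$ over $\mathbb Q(s)$, at most $d-1$ in number, has logarithmic modulus at most $2T'\log T'+O(T')$. Therefore $\log|N_T(\sigma)|\le-2T'\log T'+O(T')$. This puts $\sigma$ in (4.1), a contradiction. ∎

## 5. Primitivity

**Theorem 5.1.** *Let $k$ be algebraically closed, $(X,\Delta)$ a rational pair over $k$, and $V$ a flat bundle on $X$. The points $x\in X(k)$ with*
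$$\operatorname{Gal}(V|_{Y_x})=\operatorname{Gal}(V)$$
*are Zariski dense in $X$.*

*Proof.* Since $X$ may be shrunk, it suffices to find one point, and we may assume $\dim X\ge1$. The data descend to the algebraic closure of a finitely generated field. So assume that $k$ is such a field, embedded in $\mathbb C$ as in Proposition 4.3.

After shrinking $X$ and taking a finite étale cover, which is defined over $k$, we may assume that $V$ is connected, trivial as a vector bundle, and has pro-$\ell$ monodromy. Let $\mathcal U$ be a space over a finitely generated field $K_1$ defining the sparse set of Proposition 2.3. Let $\mathcal S$ be the set given by Lemma 4.1 for $W=\bigwedge\operatorname{End}V$.

Take $\overline X$ as in Lemma 4.2. Let $C\subseteq X$ be cut out by $\dim X-1$ general hypersurfaces of $\overline X$ of large degree, defined over $k$. By the theorems of Bertini and Zariski–Lefschetz, $C$ is smooth and irreducible, Lemma 4.2 applies to it, and $\pi_1(C)\to\pi_1(X)$ is onto. For reasons of degree, no nonzero element of the complex span of $\mathcal U$ vanishes on $C$.

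Choose a finite map $t:C\to\mathbb A^1$. Let $K$ be a finitely generated field of definition of $X,\Delta,V,C,t$, with algebraic closure $k$. Enlarge $K_1$, and with it $\mathcal U$, so that $K\subseteq K_1$ and the elements of $\mathcal U$ are defined over $K_1$.

The norms from $C$ to $\mathbb A^1$ of the nonzero elements of $\mathcal U$ are nonzero polynomials in $K_1[t]$ of bounded degree. Choose $\vartheta\in\overline{\mathbb Q}$ whose degree over $K_1$ exceeds this bound. Lemma 3.1 gives an infinite set $\Xi$ of full points of $C$ with $t(x)\in\vartheta+K$. These points have bounded degree over $K$ and avoid the sparse set. They are full points of $X$, because $\Pi(C,x)\to\Pi(X,x)$ is onto.

For $x\in\Xi$, Lemma 3.2 and Proposition 2.3(a) give $M_x=M$, and hence $M\subseteq G_x$. By Lemma 4.1, each weight space of $G_x$ in $W_x$ is a fiber of a member of $\mathcal S$.

The automorphisms of $\mathbb C$ over $K(x)$ preserve $Y_x$, hence $G_x$, and so they permute the weight spaces. Each weight space is therefore defined over an extension of $K(x)$ of degree at most $\operatorname{rank}W$. By Lemma 4.2 and Proposition 4.3, a nonalgebraic member of $\mathcal S$ can arise from only finitely many $x\in\Xi$. So we can choose $x\in\Xi$ such that all weight spaces of $G_x$ in $W_x$ are $G$-stable.

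Let $S$ be the weight space containing the line $\bigwedge^{\mathrm{top}}\operatorname{Lie}G_x$. The elements of $G$ that act on $S$ by scalars form a closed normal subgroup containing $G_x$. By Proposition 2.3(b), this subgroup is $G$. Thus $G$ stabilizes the line, and $G_x$ is normal in $G$. A second application of Proposition 2.3(b) gives $G_x=G$. ∎

We now prove the main theorem, over an arbitrary field $k$.

**Theorem 5.2.** *Let $R$ be an affine $k$-algebra with a set $\Delta$ of derivations, and let $P$ be a $\Delta$-rational ideal.*

(a) *$P$ is the intersection of the maximal ideals $\mathfrak m\supseteq P$ such that*
$$\operatorname{ht}\bigl((\mathfrak m:\Delta)/P\bigr)\le\operatorname{def}R/P.$$

(b) *If $\operatorname{def}R/P\le1$, then $P$ is $\Delta$-primitive, and*
$$P=\bigcap\{\mathfrak m\in\max R\mid(\mathfrak m:\Delta)=P\}.\tag{5.1}$$

*Proof.* We may assume $P=0$. The field $k'=Z_\Delta(F)$, where $F=\operatorname{Fract}R$, is the algebraic closure of $k$ in $F$. Replace $R$ by the $\overline k$-algebra it generates in the field $F\otimes_{k'}\overline k$, whose constants are $\overline k$. This integral extension does not increase the defect. By (1.1), cores contract to cores, and the dimensions of their quotients are preserved. So we may assume that $k$ is algebraically closed.

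(a) Take $F''$, $\mathfrak g$, $\omega$ from Proposition 1.2. Let $X_0$ be any nonempty smooth open subset of $\operatorname{Spec}R$ on which the Lie algebra generated by $\Delta$ has rank $r$ at every point. Choose a rational pair $(X,\Delta)$ with function field $F''$, smooth over $X_0$, on which $\omega$ is regular. Consider the $\mathfrak g$-module
$$E=\mathfrak g\oplus k\oplus(\mathfrak g/[\mathfrak g,\mathfrak g])^*.$$
Here $\xi\in\mathfrak g$ acts by $\operatorname{ad}\xi$ on the first summand, kills the second, and sends an element $\lambda$ of the third to $\lambda(\xi)\in k$. Let $V=E\otimes\mathcal O_X$ with the flat connection $d+\omega$. Choose $x$ as in Theorem 5.1, and put $Y=Y_x$.

Let $\mathfrak h\subseteq\mathfrak g$ be the smallest subspace in which $\omega|_Y$ takes its values. Since primitive ideals are rational, $Z_\Delta(k(Y))=k$. By Lemma 1.1(b), the components of $\omega|_Y$ in a basis of $\mathfrak h$ are independent over $k(Y)$. So $\omega$ maps a general tangent space of $Y$ onto $\mathfrak h$, and the equation for $d\omega$ shows that $\mathfrak h$ is a subalgebra.

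We claim that every $\mathfrak h$-stable subspace $E_0\subseteq E$ is $\mathfrak g$-stable. It defines a flat subbundle on $Y$, so it is stable under $G_x=G$. It therefore extends to an algebraic flat subbundle of $V$ on a finite étale cover of $X$. Since $\omega(\Delta)=0$, the resulting map to the Grassmannian of $E$ is killed by $\Delta$. By Lemma 1.1(a) this map is constant. Flatness now says that all values of $\omega$ preserve $E_0$, which proves the claim.

The claim shows first that $\mathfrak h$ is an ideal, and then that every subspace of $\mathfrak g$ containing $\mathfrak h$ is an ideal. Hence $\mathfrak g/\mathfrak h$ is abelian. A nonzero $\lambda\in(\mathfrak g/\mathfrak h)^*$ would span a line in $E$ stable under $\mathfrak h$ but not under $\mathfrak g$. Therefore $\mathfrak h=\mathfrak g$.

The kernel of $\omega$ on a tangent space of $Y$ contains the values of the Lie algebra generated by $\Delta$, so it has dimension at least $r$. Thus
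$$\dim Y\ge\dim\mathfrak g+r\ge\dim X-(n-r-p).$$
Since $X\to X_0$ is smooth, the image of $Y$ has codimension at most $n-r-p$. By (1.1), its ideal is the core of the maximal ideal $\mathfrak m_x\cap R$. As $X_0$ may be shrunk arbitrarily, (a) follows.

(b) By the Jouanolou-type theorem in [4, §6], an affine domain with only constant rational first integrals has finitely many prime $\Delta$-ideals of height one. That theorem is stated over $\mathbb C$, and it transfers to $k$ by descent to a countable subfield and Lemma 1.1(d). In (a), choose $X_0$ disjoint from the corresponding hypersurfaces. The cores obtained are then zero. ∎

For example, let $\delta\neq0$ be a polynomial vector field in $n$ variables over $\overline{\mathbb Q}$. Suppose that it has no nonconstant rational first integral and has $n-2$ independent differentially algebraic ones. Then it has a solution in $\overline{\mathbb Q}[[t]]^n$ with algebraically independent coordinates. Indeed, $(\mathfrak m_x:\delta)$ is the kernel of Taylor expansion along the solution through $x$.

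**Corollary 5.3.** *Let $R$ be affine. Suppose that each $\Delta$-primitive ideal $P$ either is locally closed among the prime $\Delta$-ideals or satisfies $\operatorname{def}R/P\le1$. Then $\pi(\mathfrak m)=(\mathfrak m:\Delta)$ is a topological quotient map from $\max R$ onto the space of $\Delta$-primitive ideals.*

*Proof.* Equation (5.1) holds for every primitive $P$. This is Theorem 5.2(b) or, in the locally closed case, part of the proof of [12, Theorem 1.5]. We conclude as in that proof. The map $\pi$ is continuous and surjective. Suppose that $\pi^{-1}(Z)$ is the closed set defined by an ideal $I$. By (5.1), each $P\in Z$ contains $I$. Conversely, if $P=\pi(\mathfrak m)$ contains $I$, then $\mathfrak m\in\pi^{-1}(Z)$, and so $P\in Z$. Thus $Z$ is closed. ∎

The hypothesis can often be checked for all primes at once.

**Corollary 5.4.** *Let $k\subseteq\mathbb C$ and let $R$ be a smooth affine $k$-algebra. Suppose that near every complex point, the leaves of $\Delta$ are the fibers of a holomorphic submersion with differentially algebraic components. Then $\operatorname{def}R/P=0$ for every prime $\Delta$-ideal $P$. Hence the $\Delta$-primitive ideals are exactly the $\Delta$-rational ideals, and they form a topological quotient of $\max R$.*

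*Proof.* Let $Y$ be a complex component of the zero set of $P$. It is a union of leaves, so at a general point the submersion restricts to a map of rank $\dim Y-r$ on $Y$.

The ring generated by the regular functions and all derivatives of the components has finite transcendence degree. So does its image in the ring of germs on $Y$. That image is stable under the algebraic vector fields of $Y$, since these lift to the smooth ambient variety. The restricted components are therefore differentially algebraic. ∎

## 6. The Poisson case

**Definitions.** For a Poisson algebra $R$ we take $\Delta=\{R,-\}$. The rank of $\Delta$ on a prime Poisson quotient is the generic rank of the bracket, and first integrals are called *Casimirs*. Say that a prime Poisson ideal $P$ has *enough Casimirs* if $R/P$, of dimension $n$ and rank $r$, has at least $n-r-1$ independent differentially algebraic Casimirs.

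**Theorem 6.1.** *Let $R$ be an affine Poisson algebra over any field of characteristic zero.*

(a) *For a prime Poisson ideal $P$ with enough Casimirs, the following are equivalent:*

1. *$P$ is Poisson primitive.*
2. *The Poisson center of $\operatorname{Fract}R/P$ is algebraic over the base field.*
3. *$P$ is the intersection of the maximal ideals whose Poisson core is $P$.*

(b) *If every Poisson primitive ideal is locally closed or has enough Casimirs, then the Poisson primitive spectrum is a topological quotient of $\max R$.*

*Proof.* Theorem 5.2 and Corollary 5.3. ∎

In the examples, $k$ is any subfield of $\mathbb C$, and $A$ is a smooth affine domain with a derivation $\delta$ and an element $t$ such that $\delta t=1$. As in [4], we give $R=A[w]$ the bracket
$$\{f,g\}=\delta(f)\,\partial_wg-\partial_wf\,\delta(g).$$
Its Casimirs are the first integrals of $\delta$.

**Example 6.2.** Let $A$ be $k[t,x,x']$ with $t(t-1)x(x-1)(x-t)$ inverted. Define $\delta$ by Picard's case of the sixth Painlevé equation,
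$$x''=\frac12\Bigl(\frac1x+\frac1{x-1}+\frac1{x-t}\Bigr)x'^2-\Bigl(\frac1t+\frac1{t-1}+\frac1{x-t}\Bigr)x'+\frac{x(x-1)}{2t(t-1)(x-t)}.$$
Its solutions are given by
$$\int_\infty^{x}\frac{d\xi}{\sqrt{\xi(\xi-1)(\xi-t)}}=a\,\varpi_1(t)+b\,\varpi_2(t),$$
where $\varpi_1,\varpi_2$ are the periods and $a,b$ are constants. This is the Manin kernel of the Legendre curve, modulo sign. As in [4], the zero ideal of $R$ is rational. It is not locally closed, because rational pairs $(a,b)$ give a Zariski dense set of algebraic leaves.

The last equation and its derivative express $a$ and $b$ as differentially algebraic functions of $(t,x,x')$, and these define a submersion near every point. So Corollary 5.4 applies. Although the Poisson Dixmier–Moeglin equivalence fails for $R$, primitivity and rationality agree, and Goodearl's question has a positive answer, even for $k=\mathbb Q$.

**Example 6.3.** Choose arbitrary rational functions $\phi_i,\psi_i$ in one variable over $k$. Consider the system
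$$S(y_i)+\phi_i(y_i)\,y_i'^2=\psi_i(t)\qquad(i=1,\dots,m),$$
where $S$ is the Schwarzian derivative. It defines $\delta$ on the localization $A$ of $k[t,y_i,y_i',y_i'']$ that inverts the $y_i'$ and the denominators of the $\phi_i(y_i)$ and $\psi_i(t)$.

Let $\tau_i$ and $\sigma_i$ be ratios of independent solutions of $u''+\frac12\phi_iu=0$ and $u''+\frac12\psi_iu=0$. The solutions of the system are given by $\tau_i(y_i)=g_i\cdot\sigma_i(t)$, with $g_i\in PGL_2(\mathbb C)$. The $g_i$ are differentially algebraic functions of the initial conditions and define a submersion. So Corollary 5.4 applies to all these algebras, whatever the singularities of the linear equations. For two copies of the equation of the modular function, the Hecke correspondences again prevent local closedness (see [10]).

By Theorem 5.2, any rational ideal that is not primitive has defect at least two. By Corollary 5.3, any negative answer to [12, Question 1.4] also involves an ideal of defect at least two. What remains is the following.

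**Question 6.4.** Does (5.1) hold for every $\Delta$-rational ideal of defect at least two?
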